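\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\push}{\texttt{PUSH}\xspace}
\newcommand{\pull}{\texttt{PULL}\xspace}
\newcommand{\ex}{\texttt{EXCHANGE}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremmain}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{dfn}{Definition}

\begin{document}

\title{Bounds for Algebraic Gossip by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the stopping time of algebraic gossip, in which the $n$ nodes of a
graph spread their values by sending random linear combinations to their
neighbors. Borokhovich, Avin, and Lotker used queuing theory to prove that
$O(\Delta n)$ rounds suffice over any finite field, where $\Delta$ is the
maximum degree. Haeupler found a much shorter proof for the binary field, which
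loses a factor $\log q$ over a field of size $q$. We prove the full theorem by
one induction on time, applied to the joint rank of a set of nodes. The proof
treats all fields, both time models, and Push, Pull, and Exchange together. It
needs no queues, dual vectors, stochastic domination, or Chernoff bounds.
\end{abstract}

\begin{IEEEkeywords}
Algebraic Gossip, Network Coding, Stopping Time, Potential Function.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Gossip lets a network spread information with no central control: nodes simply
keep contacting random neighbors. Suppose that each of $n$ nodes starts with
one value, that every node must learn all the values, and that a message has
room for about one of them. A sender usually cannot tell which value its
partner lacks. Random linear network coding \cite{Ho} spares it the choice.

Two rules specify such a process. The \emph{gossip algorithm} says whether a
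node sends to the neighbor it contacts (\push), receives from it (\pull), or
does both (\ex). The \emph{gossip protocol} says what is sent. In
\emph{algebraic gossip} this is a random linear combination of the equations
that the sender holds, and a node is finished when it holds $n$ independent
equations.

Deb, M\'edard, and Choute \cite{DMC} introduced the protocol and showed that
its stopping time on the complete graph is linear. Mosk-Aoyama and Shah
\cite{MS} bounded it on general graphs in terms of conductance. Borokhovich,
Avin, and Lotker \cite{BAL} proved the bound $O(\Delta n)$ for maximum degree
$\Delta$ and every field size $q\ge2$, and gave graphs that attain it. They
pass from gossip to a tree of queues, compare the tree with a line of queues
through several stochastic dominations, and apply Jackson's theorem. Avin
\emph{et al.} \cite{ABCL} extended this method to $k\le n$ values.

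The simplest earlier proof that we know is Haeupler's \cite[Theorem~1]{H12},
which uses his projection analysis \cite{H11} and is stated for $q=2$. It
expresses decoding as ``knowledge'' of all nonzero dual vectors, follows the
knowledge of one vector along a path, bounds its travel time by a Chernoff
bound, and takes a union bound over the vectors. For general $q$ the same
calculation gives $O(\Delta n\log q)$: there are $q^n$ vectors, and a larger
field does not shorten the wait for an edge. A second argument in \cite{H12}
treats $q\ge n^2$. It combines an optimality theorem for network coding
\cite{HKM} with a routing bound whose proof is omitted there.

\subsection*{Overview of Our Results}

We give a short, self-contained proof of the main theorem of \cite{BAL}, in
the following explicit form.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $n\ge2$ nodes and maximum degree $\Delta$.
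Over any finite field, in either time model, and with \push, \pull, or \ex,
the number $R$ of rounds taken by algebraic gossip satisfies
\[
\Pr\bigl(R>8\Delta(n+s)\bigr)\le e^{-s}\qquad(s=0,1,2,\dots).
\]
Hence $R=O(\Delta n)$ in expectation and with high probability.
\end{theorem}

Let a set $A$ of nodes pool its equations. If it is $c$ equations short of
full rank, give it the potential $2^c-1$. Now take any neighbor $u$ of $A$.
Either $u$ holds something new to $A$, and then one message can halve the
potential, or it does not, and then $A$ has the same potential as the larger
set $A\cup\{u\}$. These two cases give a linear inequality, which an induction
solves in one line.

Several ingredients come from earlier work. The chance that a message is
helpful is the basic estimate of \cite{DMC}; we reprove it as
Lemma~\ref{lem:helpful}. Joint ranks of sets, and the comparison of a set with
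the set enlarged by one node, appear in the differential equations of Zhang
and Mandayam \cite{ZM}, who work in a fluid approximation. Exponential
potentials are standard in drift analysis \cite{Hajek}. For $q=2$ our
potential counts the nonzero dual vectors unknown to $A$, the objects of
Haeupler's union bound. Our contribution is to keep the base $2$ whatever the
field, and to bound the potential directly by the inequality \eqref{eq:step}
below.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:sets} carries out
the induction, and Section~\ref{sec:graphs} reads off Theorem~\ref{thm:main}.
Section~\ref{sec:cut}, which is not needed for that theorem, obtains
Haeupler's min-cut bound over every field in the same way.
Section~\ref{sec:concl} concludes.

\section{Preliminaries and Models}\label{sec:prelim}

\subsection{Network and Time Model}

We work in the model of \cite{BAL}. The graph $G=(V,E)$ is undirected and
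connected, with $n\ge2$ nodes and maximum degree $\Delta$. Time advances in
\emph{steps}, and $m$ steps make a \emph{round}.
\begin{itemize}
\item \textbf{Asynchronous time model.} One uniformly random node wakes up in
each step, and $m=n$.
\item \textbf{Synchronous time model.} All nodes wake up in each step, and
$m=1$.
\end{itemize}

\subsection{Gossip Algorithms}\label{sec:algo}

A node that wakes up picks a uniformly random neighbor and performs \push,
\pull, or \ex with it. All random choices are independent. If $u$ and $w$ are
adjacent, then in each step $u$ sends a message to $w$ with probability at
least $1/(m\Delta)$. Indeed, under \push and \ex it is enough that $u$ wakes
up and picks $w$, and under \pull that $w$ wakes up and picks $u$.

\subsection{Algebraic Gossip}

A message is a linear equation over $\F_q$ in the $n$ initial values. We
identify it with its coefficient vector in $\F_q^V$. Let $S_v(t)$ be the span
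of the vectors held by $v$ after $t$ steps, so that $S_v(0)$ is spanned by the
unit vector $e_v$. To send in step $t+1$, a node $u$ combines its stored
vectors with fresh, independent, uniform coefficients. The message is
therefore a uniform vector of $S_u(t)$. The receiver adds it to its own span.

Throughout, we put
\[
p=\frac1{2m\Delta}.
\]

\begin{lemma}[cf.\ \cite{DMC}]\label{lem:helpful}
Condition on the first $t$ steps. Let $u,w$ be adjacent, and let $W$ be a
subspace with $S_u(t)\not\subseteq W$. With probability at least $p$, node $w$
receives a vector outside $W$ in step $t+1$.
\end{lemma}

\begin{proof}
Node $u$ sends to $w$ with probability at least $1/(m\Delta)$. The proper
subspace $S_u(t)\cap W$ contains at most a fraction $1/q\le1/2$ of the vectors
of $S_u(t)$.
\end{proof}

\subsection{The Gossip Stopping Problem}

\begin{dfn}[Stopping times]
The stopping time $T$ is the first $t$ such that $\dim S_v(t)=n$ for all $v$.
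Measured in rounds it is $R=T/m$. The high probability stopping time $\hat R$
is the least $r$ with $\Pr(R>r)\le1/n$.
\end{dfn}

The problem is to bound $\E[R]$ and $\hat R$.

\section{Exponential Decay on Sets via Induction}\label{sec:sets}

For a nonempty set $A\subseteq V$, define its joint span and its potential by
\[
S_A(t)=\sum_{v\in A}S_v(t),\qquad X_A(t)=2^{\,n-\dim S_A(t)}-1 .
\]
The potential is nonnegative and never increases. It loses at least half of
its value whenever $S_A$ grows.

\begin{lemma}\label{lem:decay}
For every $t\ge0$ and every nonempty $A\subseteq V$,
\[
\E[X_A(t)]\le 2^{\,n-|A|}\bigl(1-\tfrac p4\bigr)^t .
\]
\end{lemma}

\begin{proof}
We use induction on $t$, for all sets at once. Since $X_A(0)=2^{n-|A|}-1$, the
claim holds for $t=0$, and it holds for $A=V$ at all times.

Let $A\ne V$. As $G$ is connected, we can fix an edge $uw$ with $u\notin A$
and $w\in A$. Put $B=A\cup\{u\}$, and write $\E_t$ for expectation given the
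first $t$ steps.
\begin{itemize}
\item If $S_u(t)\not\subseteq S_A(t)$, then by Lemma~\ref{lem:helpful} the
space $S_A$ grows in step $t+1$ with probability at least $p$. So
$\E_t[X_A(t+1)]\le(1-\frac p2)X_A(t)$.
\item If $S_u(t)\subseteq S_A(t)$, then $S_B(t)=S_A(t)$. So
$X_A(t+1)\le X_A(t)=X_B(t)$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:step}
\E_t[X_A(t+1)]\le\bigl(1-\tfrac p2\bigr)X_A(t)+\tfrac p2X_B(t).
\end{equation}
Take expectations and apply the induction hypothesis to $A$ and $B$. The bound
for $B$ is half of the bound for $A$, and
$(1-\frac p2)+\frac p2\cdot\frac12=1-\frac p4$. This gives the claim at time
$t+1$.
\end{proof}

\section{Algebraic Gossip on Arbitrary Graphs}\label{sec:graphs}

The main theorem comes from the sets of size one.

\begin{theoremmain}[restated]
For every integer $s\ge0$ we have $\Pr(R>8\Delta(n+s))\le e^{-s}$. Hence
$\E[R]$ and $\hat R$ are $O(\Delta n)$.
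\end{theoremmain}

\begin{proof}
If $T>t$, then $X_{\{v\}}(t)\ge1$ for some node $v$. By Markov's inequality
and Lemma~\ref{lem:decay},
\begin{equation}\label{eq:tail}
\Pr(T>t)\le\sum_{v\in V}\E[X_{\{v\}}(t)]\le n2^{n-1}e^{-pt/4}.
\end{equation}
Here $n2^{n-1}\le e^n$, because $n/2\le e^{n/4}$ and $2\le e^{3/4}$. Taking
$t=8m\Delta(n+s)$ gives the stated tail bound. It follows that
$\hat R\le8\Delta(n+\lceil\ln n\rceil)$ and, by summing the tail, that
\[
\E[R]\le8\Delta\Bigl(n+\sum_{s\ge0}e^{-s}\Bigr)\le8\Delta(n+2).\qedhere
\]
\end{proof}

The proof in \cite{BAL} also gives an explicit estimate for asynchronous \ex,
namely $\Pr(T\ge4\alpha n^2\Delta)\le2n(2e^{-\alpha/2})^n$ for $\alpha>1$. We
recover this as well. In that model either end of an edge can start the
exchange, and the two events are disjoint. So both lemmas hold with
$p=1/(n\Delta)$, and \eqref{eq:tail} at $t=\lceil4\alpha n^2\Delta\rceil-1$
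gives the smaller bound $n(2e^{-\alpha})^n$.

The two consequences drawn in \cite{BAL} follow at once.

\begin{corollary}
In expectation and with high probability, algebraic gossip takes $O(n^2)$
rounds on every connected graph, and $\Theta(n)$ rounds if $\Delta$ is
bounded.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the upper bounds. Each node must receive at least
$n-1$ messages and a round carries at most $2n$, so $R\ge(n-1)/2$ always.
\end{proof}

\section{The Min-Cut Can Replace the Maximum Degree}\label{sec:cut}

So far we have used one edge into $A$, but any edge into $A$ would do. Let
$\gamma$ be the minimum, over nonempty sets $A\ne V$, of the probability that
in a given step some message enters $A$ from outside. Haeupler \cite{H11}
showed that $O(n/\gamma)$ steps suffice in the asynchronous model with $q=2$.
Our induction gives this bound uniformly in $q$.

\begin{theorem}\label{thm:cut}
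Over any finite field and in either time model,
$\Pr(T>t)\le e^{\,n-\gamma t/8}$ for all integers $t\ge0$.
\end{theorem}

\begin{proof}
We show by induction on $t$ that $\E[X_A(t)]$ is at most
$b=2^{n-|A|}(1-\gamma/8)^t$. The cases $t=0$ and $A=V$ are as before. For
$A\ne V$, condition on who sends to whom in step $t+1$. This changes neither
the distribution of the first $t$ steps nor that of the coding coefficients.

If no message enters $A$, the conditional mean of $X_A(t+1)$ is at most $b$.
Otherwise, fix a node $u\notin A$ that sends into $A$. Its transmission is now
certain, so \eqref{eq:step} holds with $1/2$ in place of $p$, and the
conditional mean is at most $\frac34b+\frac14\cdot\frac b2=\frac78b$. The
second case has probability at least $\gamma$. Hence
$\E[X_A(t+1)]\le(1-\gamma/8)b$, which completes the induction. Now sum over
the singletons as in \eqref{eq:tail}.
\end{proof}

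\section{Conclusions}\label{sec:concl}

The $O(\Delta n)$ bound becomes an easy induction once it is stated for sets
of nodes. The argument uses the graph only to find an edge into a set. It uses
the field only through the fact that a proper subspace contains at most half
of the vectors, and this is why the constants do not depend on $q$.

Projection analysis \cite{H11} also handles networks that an adversary changes
in response to the state of the nodes. Our proof of Theorem~\ref{thm:cut}
assumes that the contacts in a step are independent of the past. It would be
interesting to find an equally short argument, uniform in $q$, for the
adaptive setting.

\end{document}
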